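\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}}

\begin{document}

\title{Dynamical non-Gibbsianness without bifurcation\\ for finite-range lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mean-field measure evolving under spin flips is non-Gibbs precisely when some final state can be reached along two optimal trajectories. The program of van Enter, Fern\'andez, den Hollander and Redig led to the conjecture that the same is true on $\Z^d$, with the empirical measure in the role of the magnetization. We disprove this conjecture. For every $d\geq2$ we construct a translation-invariant \emph{finite-range} interaction for Ising spins, and an interval of times, such that under independent spin flips the evolved measure is non-Gibbs although \emph{every} final empirical measure has exactly one optimal trajectory. This trajectory depends continuously on its endpoint. For $d=2$ the example is stable under small finite-range perturbations.

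The interaction encodes a self-simulating computation that is both fault-tolerant and secret-shared. It carries information over arbitrary distances, and discloses it only on a set of vanishing density.
\end{abstract}

\section{Introduction and main results}

Sections~\ref{S1.1}--\ref{S1.2} describe the conjecture and the idea behind the counterexample. Sections~\ref{S1.3}--\ref{S1.4} fix the setting and give a criterion for the absence of bifurcation, which is proved in Section~\ref{S2}. The theorems are stated in Section~\ref{S1.5}. Their proof consists of the construction of the interaction (Section~\ref{S3}), a screening property (Section~\ref{S4}) and a percolation argument (Section~\ref{S5}).

\subsection{Background and motivation}\label{S1.1}

Van Enter, Fern\'andez, den Hollander and Redig~\cite{EFHR02} found that a lattice Gibbs measure can lose the Gibbs property after a finite time of independent spin flips. In~\cite{EFHR10} they proposed a dynamical explanation. One conditions on the empirical measure at time $t$ and looks for the most likely trajectory leading to it. Non-Gibbsianness should be the sign of a \emph{bifurcation}, that is, of a tie between different trajectories. Redig and Wang~\cite[Section~1]{RW} state the conjecture explicitly:
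\begin{itemize}
\item[(C)] The measure at time $t$ is Gibbs if and only if every empirical measure at time $t$ has a unique optimal empirical measure at time $0$.
\end{itemize}

The evidence comes mainly from mean-field models, where Gibbsianness is understood in the sense of K\"ulske and Le Ny~\cite{KL}. Following work of Ermolaev and K\"ulske~\cite{EK}, the equivalence was proved by Fern\'andez, den Hollander and Mart\'inez for the Curie-Weiss model~\cite{FHM13} and for Kac models~\cite{FHM14}. Further mean-field systems were treated by den Hollander, Redig and van Zuijlen~\cite{HRZ} and by Kraaij, Redig and van Zuijlen~\cite{KRZ}. To our knowledge, it has remained open whether non-Gibbsianness on $\Z^d$ forces a bifurcation.

The difficulty is that a discontinuity of conditional probabilities can be carried by a set of zero density, as in the diluted ferromagnet of~\cite{EMSS}, while a bifurcation concerns densities. One might hope to repeat the responsible structure periodically and let the copies order. A counterexample has to exclude this for all final configurations simultaneously.

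\subsection{Preview of the main results}\label{S1.2}

\begin{enumerate}
\item Uniqueness of all optimal trajectories does not imply Gibbsianness. This is so for Ising spins, finite-range interactions and independent spin flips, in every dimension $d\geq2$.
\item The failure of (C) is not exceptional. It occurs on an interval of times and, for $d=2$, on an open set of interactions of any sufficiently large range.
\end{enumerate}

The initial measure is the space-time law of a noisy automaton that reads its instructions from the spins. By conditioning on the final configuration we choose these instructions. For suitable instructions the automaton reliably simulates a larger copy of itself, which simulates a still larger copy, and so on. A bit written far away can then be handed down through all levels and displayed at a single site, called a \emph{port}. This causes non-Gibbsianness.

To exclude bifurcation we keep the simulated data secret, \emph{whatever the instructions are}. The conditioning acts on the data like a sparse set of observations, and these learn almost nothing about the higher levels except at the ports. The geometry forces ports of high level to be rare.

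Several ingredients are borrowed. Hierarchical self-simulation is due to G\'acs~\cite{G}, and we use the fixed-point method of Durand, Romashchenko and Shen~\cite{DRS}. The passage from automata to Gibbs measures is classical~\cite{GKLM}; see~\cite{MT} for a recent application. Our agreement network is a variant of that of Berman and Garay~\cite{BG}. The secret sharing follows Ishai, Sahai and Wagner~\cite{ISW} and Coron~\cite{Co}. Section~\ref{S5} uses multi-scale counting in the spirit of~\cite{FS,Go} and the exchange argument of van den Berg~\cite{vdB}.

\subsection{The model}\label{S1.3}

Let $\Omega=\{-1,+1\}^{\Z^d}$, with shifts $\tau_x$. A translation-invariant finite-range interaction is given by a local function $U$ on $\Omega$, the formal Hamiltonian being $\sum_xU\circ\tau_x$. Let $\mu$ be a translation-invariant Gibbs measure for $U$. The spins flip independently at rate $1$, with kernel
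\[
p_t(\sigma_x,\eta_x)=\tfrac12(1+e^{-2t}\sigma_x\eta_x),
\]
and $\mu_t$ is the law at time $t$. Recall that $\mu_t$ is \emph{Gibbs} if and only if its single-site conditional probabilities have a continuous and strictly positive version.

\subsection{Path large deviations and reduction}\label{S1.4}

Let $P$ be the law of the field of single-site paths on $[0,t]$. Its empirical measure satisfies the large deviation principle whose rate function is the specific relative entropy $h(\cdot\mid P)$ on translation-invariant path laws~\cite{Ge}. The rate function for the trajectory of the empirical measure, written in~\cite{EFHR10} as an initial cost plus an action, is obtained by contraction.

\begin{definition}
Let $\nu$ be a translation-invariant law on $\Omega$. An \emph{optimal history} of $\nu$ is a minimizer of $h(Q\mid P)$ among the translation-invariant $Q$ with time-$t$ marginal $\nu$. The time marginals of an optimal history form an \emph{optimal trajectory}.
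\end{definition}

Let $(\Lambda_M)$ be a van Hove sequence. For $\Lambda=\Lambda_M$, let $w_\Lambda$ be the Boltzmann weight of $U$ in $\Lambda$, up to a factor $e^{O(|\partial\Lambda|)}$. Put
\begin{equation}\label{Z}
Z_\Lambda(\eta)=\sum_{\sigma\in\{-1,+1\}^\Lambda}w_\Lambda(\sigma)\prod_{y\in\Lambda}p_t(\sigma_y,\eta_y),
\end{equation}
and write $\langle\cdot\rangle^\eta$ for the corresponding average over $\sigma$. An \emph{$r$-family} is a family of functions $\varphi_x(\sigma)\in[0,1]$, $x\in\Lambda$, such that $\varphi_x$ depends only on the spins within distance $r$ of $x$.

\begin{proposition}\label{red}
Suppose that, for every $r$,
\begin{equation}\label{crit}
\log\Big\langle\exp\Big(\theta\sum_x\big[\varphi_x-\langle\varphi_x\rangle^\eta\big]\Big)\Big\rangle^\eta\leq o(|\theta|)\,|\Lambda_M|,\qquad\theta\to0,
\end{equation}
uniformly in $M$, $\eta$ and the $r$-family. Then every $\nu$ has a unique optimal history, and this history is a weakly continuous function of $\nu$.
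\end{proposition}

\subsection{Main results}\label{S1.5}

\begin{theorem}\label{main}
Let $d\geq2$ and $K>1$. There exist a translation-invariant finite-range interaction $U$ on $\{-1,+1\}^{\Z^d}$ and a time $t_0>0$ such that the following hold for every translation-invariant Gibbs measure $\mu$ for $U$ and every $t\in[t_0,Kt_0]$.
\begin{itemize}
\item[\rm(i)] Every translation-invariant $\nu$ has a unique optimal history, and hence a unique optimal trajectory. Both depend continuously on $\nu$.
\item[\rm(ii)] $\mu_t$ is not Gibbs.
\end{itemize}
In particular, {\rm(C)} is false.
\end{theorem}

\begin{theorem}\label{stable}
For $d=2$ one can choose $U$ and $t_0$ such that, for every $r$, the conclusions of Theorem~\ref{main} also hold for $U+V$ whenever $V$ has range $r$ and $\|V\|_\infty$ is small enough, depending on $U$ and $r$.
\end{theorem}

\noindent{\bf Remark:} By (i) there are no bad empirical measures, whether these are understood as points of non-uniqueness or as points of discontinuity. The restriction $d\geq2$ is necessary, since for $d=1$ a finite-range Gibbs measure stays Gibbs. We make no claim about bifurcations at times outside $[t_0,Kt_0]$, about the other implication in (C), or about the nearest-neighbor Ising model.

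\section{Proof of Proposition~\ref{red}}\label{S2}

Let $\lambda$ be the law under $Q$ of the pair $(\sigma,\eta)$ of initial and final configurations. By the chain rule, $h(Q\mid P)$ equals $h(\lambda\mid\mu\otimes p_t)$ plus the density of the conditional relative entropy of $Q$ with respect to independent bridges. This conditional relative entropy is nonnegative and superadditive in the volume. Its density therefore vanishes only if $Q$ is obtained from $\lambda$ by inserting independent bridges. So it suffices to consider $\lambda$.

With $s$ the specific entropy, the optimal $\lambda$ are the maximizers of
\[
\Psi(\lambda)=s(\lambda)-s(\nu)-\lambda\big(U(\sigma)-\log p_t(\sigma_0,\eta_0)\big)
\]
among the translation-invariant $\lambda$ with second marginal $\nu$. The conditional entropy $s(\lambda)-s(\nu)$ is an infimum of continuous functions of $\lambda$, so $\Psi$ is upper semicontinuous. For a local function $0\leq\varphi\leq1$ of $(\sigma,\eta)$, the relative variational principle (cf.~\cite{BGMT}) reads
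\[
\Pi_\nu(\theta):=\lim_{M}\frac1{|\Lambda_M|}\int\log\Big[Z_{\Lambda_M}(\eta)\big\langle e^{\theta\sum_x\varphi\circ\tau_x}\big\rangle^\eta\Big]\,\nu(d\eta)=\max_\lambda\,[\Psi(\lambda)+\theta\lambda(\varphi)].
\]
Here ``$\geq$'' is the finite-volume Gibbs inequality. For ``$\leq$'', sample $\sigma$ given $\eta$ independently in large disjoint cubes and average over shifts.

By \eqref{crit}, $\Pi_\nu(\theta)+\Pi_\nu(-\theta)-2\Pi_\nu(0)=o(|\theta|)$. Hence the convex function $\Pi_\nu$ is differentiable at $0$, and every maximizer of $\Psi$ satisfies $\lambda(\varphi)=\Pi_\nu'(0)$. This proves uniqueness. The limit defining $\Pi_\nu(0)$ is uniform in $\nu$, so $\nu\mapsto\Pi_\nu(0)$ is continuous. By upper semicontinuity, limits of maximizers are maximizers, which proves continuity. \qed

\section{Construction of the interaction}\label{S3}

Until Section~\ref{S5.5} we take $d=2$.

\subsection{The automaton}

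Let $N$ be a large integer and $A=N\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. A \emph{label} is a pair $a=(\alpha,\beta)$ consisting of an \emph{address} $\alpha\in\Z^2/A\Z^2$ and a bit $\beta$. Labels are written as strings of $O(\log N)$ bits, and unused strings stand for some fixed label. A cell $y\in\Z^2$ has a western parent $y-e_1$ and a southern parent $y-e_2$. If $y$ has address $\alpha$, then the parent $y-e_i$ is \emph{matched} if it has address $\alpha-e_i$.

Cells exchange symbols from $\Sigma=\{\bot,0,1\}$. These are coded as $00,01,10\in\F_2^2$, and $11$ is read as $\bot$. A cell receives $\bot$ from a parent that is not matched. The \emph{rule} is a family of maps
\[
F_a\colon\Sigma^2\times\F_2\to\Sigma^2 .
\]
From its two received symbols and a fair coin, a cell with label $a$ computes by $F_a$ the symbols that it sends east and north. A cell with address $0$ is a \emph{port}. If a cell receives $\xi$ from the west, then its \emph{display} is
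\[
D_a(\xi)=1_{\{\alpha=0\}}\,1_{\{\beta=1\text{ or }\xi=1\}}.
\]

We will choose the rule so that a group of correctly addressed cells near $X\in A\Z^2$, the \emph{colony} of $X$, acts like a single cell with parents $X-Ae_1$ and $X-Ae_2$.

\subsection{Committees}

We first describe a colony as an acyclic network of \emph{processors}. A processor reads strings from earlier processors, and then either sends one string or is silent. Any number of channels may be \emph{cut}, in which case the message is missing. In addition at most $f$ processors are \emph{hit}, and these behave arbitrarily. We fix
\[
f=12000,\qquad n=10f,\qquad m=3f+1 .
\]
A \emph{committee} consists of $n$ processors. It \emph{has value} $v$ if some non-hit member sends, and all non-hit members that send, send $v$. It is \emph{consistent} if it has a value or if all its non-hit members are silent. A processor that reads a committee is silent if more than $f$ of the messages are missing. Otherwise it uses the most frequent message, ties being resolved in favor of the first sender. For a consistent committee this message is the value.

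\begin{lemma}\label{agree}
There is an \emph{agreement network}, leading from an input committee to an output committee, with the following properties.
\begin{itemize}
\item[\rm(a)] The output is consistent. If the input is consistent and the output has a value, then the input has the same value.
\item[\rm(b)] If all non-hit inputs send and no channel between non-hit processors is cut, then all non-hit processors send.
\item[\rm(c)] If no processor is hit, then the set of processors that send depends only on the cuts and on which inputs send. Moreover, for one-bit messages, flipping all inputs flips the output.
\end{itemize}
\end{lemma}

\begin{proof}
Use $f+1$ layers, each consisting of a committee and one more processor, the king. Committee members send a value and a flag. The input committee precedes the first layer and has flags $0$. Each processor of a layer reads the preceding committee and finds the most frequent value $u$. The king sends $u$ to the members of its layer. A member sends $u$ if it saw $u$ at least $n-2f$ times or did not hear the king, and sends the king's value otherwise. Its flag is $1$ if and only if it heard the king or received at least $n-f$ flags $1$. Finally, an output processor sends $v$ if it receives $(v,1)$ from at least $n-f$ members of the last layer, and is silent otherwise.

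Two sets of $n-f$ senders share a non-hit one, so the output is consistent. The value of a consistent committee is seen at least $n-2f$ times by every reader that is not silent, so it persists. This gives (a).

Suppose that a member sees $u$ at least $n-2f$ times. In the situations of (b) and (c) the king, unless silent, sees $u$ at least $n-3f>n/2$ times. Hence all non-hit members that hear a non-hit king adopt its value. Some king is not hit, and (b) follows.

In (c), silence and flags within the layers do not depend on the values. We claim that all members of a layer with flag $1$ have the same value. If the preceding layer has at least $n-f$ such members, then their common value persists. Otherwise each of them has heard the king. This proves the claim by induction. So an output processor sends if and only if it receives at least $n-f$ flags $1$. Finally, all rules are symmetric in $0$ and $1$.
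\end{proof}

A \emph{coin} is an agreement network whose inputs send independent fair bits.

A \emph{relay} of a committee $\mathcal K$ starts with $n$ receptors. The $i$-th receptor sends the message of the $i$-th member of $\mathcal K$, or $*$ if this message is missing. Two committees read the receptors. Members of the first send $1$ if they receive at least $n-f$ messages other than $*$, and $0$ otherwise. Members of the second send the most frequent message. Both committees are passed through agreement networks. A final committee sends the second result if the first is $1$, and $*$ otherwise. Its value is the value of the relay. An \emph{indicator} committee reads it and reports whether it differs from $*$.

Suppose that $\mathcal K$ is consistent and that the first result is $1$. Then some non-hit member of the first committee sent $1$. So at least $n-2f$ non-hit receptors send the value of $\mathcal K$, and the second committee can have no other value. Together with Lemma~\ref{agree} this gives:
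\begin{itemize}
\item[(R1)] The relay is always consistent. If $\mathcal K$ is consistent and the relay has a value $v\neq*$, then $\mathcal K$ has value $v$.
\item[(R2)] If no channel between non-hit processors is cut, then all non-hit processors of the relay send. If also all non-hit members of $\mathcal K$ send $v$, then the relay has value $v$.
\item[(R3)] If nothing is hit and $\mathcal K$ is consistent, then the cuts inside the relay determine which of its processors send. The indicator depends only on these cuts and on which receptors receive a message.
\end{itemize}

\subsection{The protocol}

The colony of $X$ consists of the following \emph{gadgets}. Subscripts run through $1,\dots,m$.
\begin{enumerate}
\item Each of $n$ \emph{sources} reads a label from the bits $\beta$ of its own cells. A member of the \emph{label committee} sends $a$ if it receives $a$ from at least $n-f$ sources, and is silent otherwise. This committee is consistent.
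\item For each parent there is a relay of its label committee, and there are relays $R_i$ of the outputs $O_i$ that it addresses to $X$.
\item The \emph{control committee} reads the label $a$, the relayed labels and the indicators. It sends $a$ and the set of \emph{heard} parents. A parent is heard if its relayed label is matched and none of its relays has value $*$.
\item There are coins $c_i$. The committee $S_i$ reads the control, the two relays $R_i$ and $c_i$. It sends
\[
S_i=(\text{western }R_i,\ \text{southern }R_i,\ c_i)\in\F_2^5,
\]
with $R_i$ replaced by $0$ for a parent that is not heard.
\item For $j\neq j'$ there are random tables $P_{i,jj'}=P_{i,j'j}\colon\F_2^5\to\F_2^4$, made of coins. With $T_{0,1}=F_a$ and $T_{0,j}=0$ for $j>1$, the committee $T_{i,j}$ sends the table
\begin{equation}\label{table}
T_{i,j}(u)=T_{i-1,j}(u+S_i)+\sum_{j'\neq j}P_{i,jj'}(u).
\end{equation}
\item The gadget $O_j$ consists of two committees, which send the two halves of $T_{m,j}(0)$ to the two children.
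\item The committee $E_i$ sends the western component of $S_i$ if $a$ has address $0$, and sends $0$ otherwise. A single processor, the \emph{decoder}, sends $1$ to the port if $D_a(\sum_iE_i)=1$, and is silent otherwise.
\end{enumerate}
Summing \eqref{table} over $j$, we get
\begin{equation}\label{correct}
\sum_jO_j=F_a\Big(\sum_iS_i\Big).
\end{equation}

\subsection{Layout and fixed point}\label{layout}

Write the protocol as a Boolean circuit, and place its gates in order on the diagonal of a square of cells, the \emph{core}. The value of a gate travels east along its row. A symbol $1$ travels north along its column and is combined by AND with the row of each argument. The diagonal cell then copies the result, negates it, replaces it by its own bit $\beta$ or by its own coin, or applies the map $1\mapsto1$, $0\mapsto\bot$. The last operation implements silence. All these operations return $\bot$ if an argument is $\bot$.

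There is one exception. To read a symbol $\xi$ from another processor, a processor first evaluates $1_{\{\xi=1\}}$ and, further east on the same row, $1_{\{\xi\neq\bot\}}$. A message counts as received if the second test succeeds for all its bits. Consequently, \emph{replacing symbols by $\bot$ on given edges only cuts channels}: a message that is received is correct, and the cuts do not depend on the messages.

Now use coordinates in which $X=0$ and the parents are $-e_1$ and $-e_2$. The core will have diameter $o(1)$ as $N\to\infty$, and we put it at $(-\frac1{50},-\frac1{50})$. We add the following wires. They are edge-disjoint north-east lattice paths, which may cross, and which follow the indicated lines up to $o(1)$.
\begin{itemize}
\item A straight \emph{cable} of $O(\log N)$ wires leads from the core of each parent to the receptors of $X$. Its wires are part of these receptors.
\item Each source has an \emph{antenna} of $18$ wires. They start with the symbol $1$ and run along the $18$ lines of the grid of mesh $\frac1{10}$ in $[-\frac9{10},-\frac1{10}]^2$. They continue along the sides of this square to its upper right corner, and from there straight to the core. The source combines all of them by AND with each of its output bits.
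\item The \emph{port wire} leads straight from the decoder to the cell $X$, which it enters from the west.
\end{itemize}
The core and the antennas form the \emph{body}. The colony consists of the body, the two incoming cables and the port wire. We repeat this picture $A\Z^2$-periodically, and let $F_a$ be the operation prescribed at the address of $a$, with $\bot$ sent along unused edges. We call $x_1+x_2$ the \emph{height} of a cell $x$. We space the gadgets so that, in terms of height, the columns of each gadget end before those of the next one begin. This enlarges the core by a constant factor.

The definition is circular, because the circuit has to compute $a\mapsto F_a$. Given a program, carry out the layout with this map replaced by the standard tableau circuit that runs the program on $(N,a)$ for $\lfloor N^{1/5}\rfloor$ steps. The core then has side $O(N^{2/5})$. The tableau has a regular wiring, the remaining circuit has size polynomial in $\log N$, and the wires are digitized polygonal lines. Hence the resulting $F_a$ can be computed from $(N,a)$ in time polynomial in $\log N$. By Kleene's recursion theorem there is a program that does this computation for its own text, as in~\cite{DRS}. For large $N$ it halts within $N^{1/5}$ steps, which resolves the circularity.

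We fix $N$ so large that also the following hold. From now on $C$ denotes constants that depend only on $N$.
\begin{itemize}
\item[(L1)] All bodies, cables and port wires met by a set of cells of sup-diameter at most $1$ are attached to a single $X$. If the set contains a port, then it meets only the port wire.
\item[(L2)] A colony and the bodies of its parents together have at most $N^{3/2}$ cells, and $\rho:=N^{3/2}/\det A\leq\frac1{16}$.
\end{itemize}

\subsection{The spins}

Let $\ell$ be large and $B=\ell^3+1$. The \emph{frame} at $x\in\Z^2$ is $x+\{0,\dots,\ell^3\}\times\{0\}$. It is \emph{present} in $\sigma$ if the spins are $+$ at the offsets $0,\dots,\ell^2-1$ and $-$ at the offsets $\ell^2,\ell^2+\ell,\dots,\ell^3$. Two overlapping frames cannot both be present.

Among the other offsets we reserve $O(\log N)$ spins for a label $a$, one \emph{display spin} $\hat\sigma_x$, and four \emph{data groups} of at least $\ell^3/5$ spins each. The parities of these groups form a code $\xi_x\in\F_2^4$ for the two symbols sent by $x$. The parents of $x$ are $x-Be_1$ and $x-e_2$, and $x$ receives $\bot$ from a parent that is absent or not matched.

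For a present frame, let $d_x$ be its display, and let $k_x\in\{0,\frac12,1\}$ be the probability that $F_a$ produces $\xi_x$ from the received symbols. With small $\delta>0$, put
\begin{equation}\label{U}
u_x=\big[16(1-\delta)k_x+\delta\big]\,(1+\delta d_x\hat\sigma_x),
\end{equation}
and put $u_x=1$ for an absent frame. Our interaction is $U=-\log u_0$, and we consider
\begin{equation}\label{times}
\ell^{-2.9}\leq t\leq\ell^{-2.6}.
\end{equation}
We first choose a small $\varepsilon=\varepsilon(N)$ and put $\delta=\varepsilon/100$. Then we choose $\ell$ large, and finally the perturbation $V$ small. The weight $w_\Lambda$ is the product of the $u_x$, where frames not contained in $\Lambda$ are declared absent, and of the factors $e^{-V\circ\tau_x}$ supported in $\Lambda$.

\section{Screening}\label{S4}

Fix $\Lambda$, an \emph{arbitrary} $\eta$, and an $r$-family. We study \eqref{Z} with the additional factor $\exp(\theta\sum_x\varphi_x)$. Put $G_k=\mathrm{diag}(B,1)A^k$ and $|x|_k=\|G_k^{-1}x\|_\infty$, so that
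\[
N|x|_{k+1}\leq|x|_k\leq3N|x|_{k+1}.
\]
We call $|x-y|_k$ the \emph{$k$-distance}. A \emph{$k$-block} is a set $G_k(z+[0,1)^2)$ with $z\in\Z^2$. Its level is $k$ and its position is $G_kz$.

\subsection{Tokens}

\begin{lemma}\label{hit}
There is a set $H$, with at most $C\ell^{5/2}$ sites in each $0$-block, such that the following holds. If $\sigma=\eta$ on the part of $H$ in a frame, then this frame is either absent in both or present in both with the same label.
\end{lemma}

\begin{proof}
Two frames in the same row, at a distance between $\ell^2$ and $\ell^3-\ell^2$, prescribe opposite spins at $\ell$ sites. Hence only $O(\ell^2)$ of the frames based in a given block have fewer than $\ell/2$ violated spins in $\eta$. Put into $H$ one violated spin of each of these or, if the frame is present, all its prescribed spins and label spins. The other frames lie in two blocks. A random subset of these blocks with density $\ell^{-1/2}$ has size $O(\ell^{5/2})$ and contains a violated spin of each such frame, with probability tending to $1$ as $\ell\to\infty$.
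\end{proof}

Consider the following random experiment, the \emph{run}. Sample the spins from $\prod_yp_t(\cdot,\eta_y)$, and read off the present frames and their labels. Generate their codes, parents first, according to the rule. Independently with probability $\delta$ a $0$-block has a \emph{fault}, and then the code of the present frame based in it, if any, is uniform instead. Finally, resample each data group from the product measure conditioned on the generated parity.

Changing the data groups of present frames does not change the set of present frames. Hence the measure $\langle\cdot\rangle^\eta$ is the law of the run, reweighted by the factors $e^{-V\circ\tau_x}$ and by one factor for each $0$-block. The latter is $1$ if no present frame is based in the block, and otherwise it is
\[
(1+\delta d_x\hat\sigma_x)\prod_{\text{groups }g}\Big(1+e^{-2t|g|}\prod_{y\in g}\sigma_y\eta_y\Big).
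\]
We also have the factors $e^{\theta\varphi_x}$. A factor whose maximum is at most $1+\gamma\leq\frac43$ times its minimum is proportional to $1+3\gamma g'$, for some function $g'$ with values in $[\frac12,1]$. We expand the product, and introduce three kinds of \emph{tokens} $\tau$. Each has a weight $\omega_\tau$ and a \emph{footprint}, which is a connected set of $|\tau|$ $0$-blocks.
\begin{itemize}
\item A \emph{flip} at $y\in H$ means that the spin first sampled at $y$ differs from $\eta_y$. Its weight is $\tanh t$. Its footprint is the block of $y$ and its western neighbor.
\item A \emph{fault} has weight $\delta/(1-\delta)$, and its footprint is its block.
\item A \emph{probe} is a term $3\gamma g'$. Its weight is $3\gamma$. Its footprint is the block of the factor or, for the factors involving $V$ and $\theta$, a rectangle of blocks containing the base points of all frames that meet the spins involved.
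\end{itemize}
For a set $T$ of tokens, let $W(T)$ be the expectation of the product of the functions $g'$ of its probes, in the run with exactly the flips and faults of $T$. The partition function is proportional to $\sum_TW(T)\prod_{\tau\in T}\omega_\tau$. Let $\mathbb P_\theta$ be the corresponding law of $T$. By \eqref{times}, $t\ell^{5/2}\to0$ and $t\ell^3\to\infty$. So for large $\ell$ and small $V$ and $\theta$,
\begin{equation}\label{small}
\sum_{\tau:\,b\text{ in the footprint of }\tau}\omega_\tau\,\varepsilon^{-|\tau|}\leq1\qquad\text{for every $0$-block }b.
\end{equation}

\subsection{The hierarchy defined by $\eta$}

A \emph{$k$-cell} is a pair $(k,x)$ with an arbitrary \emph{site} $x\in\Z^2$. Its parents are $(k,x-G_ke_i)$, and its height is $(G_0^{-1}x)_1+(G_0^{-1}x)_2$. Since $A$ multiplies heights by $3N$, the ordering by height in Section~\ref{layout} is valid at all levels. The colony of a $(k+1)$-cell $X$ is the set of $k$-cells obtained from the layout by $z\mapsto X+G_kz$.

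A $0$-cell is \emph{ready} if its frame is present in $\eta$, and it then has the label given by $\eta$. The cell $X+G_kz$ is \emph{proper} for $X$ if it is ready and has address $z$. The $(k+1)$-cell $X$ is ready, with label $a$, if for more than $n/2$ sources all cells carrying the antenna and the label bits are proper, and these bits spell $a$. From now on a \emph{port} is a ready cell with address $0$.

For ready $X$ and $y$ proper for $X$, write $y\rightsquigarrow X$ if one of the following holds:
\begin{itemize}
\item $y$ lies in the body of $X$;
\item $y$ lies in the body of a ready matched parent of $X$, or in the cable from such a parent to $X$;
\item $X$ is a port and $y$ lies on its port wire.
\end{itemize}
A cell \emph{reaches} itself and all cells to which a chain of $\rightsquigarrow$ leads from it. By (L2), at most $N^{3(j-i)/2}$ $i$-cells reach a given $j$-cell. They lie within $j$-distance $3$ of it.

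\begin{lemma}\label{geom}
{\rm(a)} Distinct ready $k$-cells have $k$-distance greater than $\frac12$.\\
{\rm(b)} All ports reached by a given cell have the same site.
\end{lemma}

\begin{proof}
(a) This is clear for $k=0$. Let $X,X'$ be ready $(k+1)$-cells with $|X-X'|_{k+1}\leq\frac12$. Their antenna squares overlap by at least $\frac3{10}$ in each coordinate. So a wire that is proper for $X$ crosses a wire that is proper for $X'$. These wires contain ready $k$-cells at $k$-distance at most $\frac12$, which coincide by induction. The address of this cell shows that $X-X'\in G_{k+1}\Z^2$. Hence $X=X'$.

(b) We claim that the $k$-cells reached are among one ready cell and its matched children. If this holds for $k$, then these cells have $k$-diameter at most $1$, and their addresses refer to the same periodic layout. So (L1) gives the claim for $k+1$. In particular at most one of these cells is a port. If $(k,x)$ is such a port, then by (L1) the only $(k+1)$-cell that can be reached is $(k+1,x)$, and only if it is a port. The same applies at all higher levels.
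\end{proof}

\subsection{The hierarchy defined by $T$}

Fix $T$. A $0$-block is \emph{crowded} if it lies in the footprint of a token of $T$. A $(k+1)$-block is crowded if more than $3000$ crowded $k$-blocks lie within $(k+1)$-distance $10$ of it. A $k$-cell is \emph{marked} if it lies in a crowded $k$-block. We now extract from the run a process at each level $k$ with the following properties.
\begin{itemize}
\item[(H1)] An unmarked ready $k$-cell has a coin, receives two symbols and sends their image under its $F_a$. Other unmarked cells send $\bot$.
\item[(H2)] From an unmarked parent it receives the symbol sent if it \emph{hears} this parent, and $\bot$ otherwise. It can hear an unmarked parent only if that parent is ready and matched.
\end{itemize}
The \emph{record} of an unmarked ready cell lists the unmarked parents that it hears and the symbols that it receives from marked parents. At level $0$, (H1) and (H2) follow from Lemma~\ref{hit}, and all ready matched unmarked parents are heard.

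Given level $k$, consider the colony of a $(k+1)$-cell $X$. By (H2) we may regard its unmarked cells that are not proper as sending $\bot$. Call a processor \emph{hit} if one of its edges has a marked endpoint, and a gadget hit if one of its processors is. The other processors follow the protocol, with cuts determined by $\eta$ and the records. If $X$ is unmarked, then at most $4\cdot3000=f$ processors are hit in the colonies of $X$, its parents and its children together.

In each of the finitely many colonies that contain a proper cell, give an independent dummy coin to every coin cell that is marked or not proper.

Let $X$ be unmarked. If its label committee has a value $a$, then at least $n-2f$ non-hit sources have sent $a$, so $X$ is ready with label $a$. For ready $X$ we define \emph{ideal values}. A relay or a coin that has a value keeps it. Otherwise a relay gets the value $*$, and a coin gets its first input bit. The heard parents and $S_i,T_{i,j},O_j,E_i$ are then defined by the formulas of the protocol. A non-hit member of any of these committees that sends, sends the ideal value.

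We define the received symbols and the coin $c_X$ of $X$ to be the components of $\sum_iS_i$. Its sent symbols are the components of $\sum_jO_j$. Then (H1) and (H2) at level $k+1$ follow from \eqref{correct} and (R1).

\subsection{Secrecy}

For unmarked $X$, let $q(X)$ be the smallest index that is not a subscript of a hit gadget in the colonies of $X$ and its children. It exists because $m>3f$.

We change variables from coins to \emph{seeds}, level by level. Let $X$ be unmarked and ready, with $q=q(X)$. In $c_q$, and in each coin of the tables $P_{i,jq}$, replace the $n$ input bits by the ideal value and the $n-1$ differences from the first bit. Then replace the ideal value of $P_{i,jq}$ by that of $T_{i,j}$, for $j\neq q$, and replace the ideal value of $c_q$ by $c_X$. The bit $c_X$ is passed to the next level. All other new bits, and all coins that are not replaced, are seeds. They belong to the colony in which they occur, if any.

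The \emph{view} of a $(k+1)$-cell $X$ consists of:
\begin{itemize}
\item[(V1)] the symbols that its unmarked proper cells send, along its wires, to marked cells or to the port;
\item[(V2)] the symbols that these cells send into the outgoing cables, except that for unmarked $X$ and the gadget $O_{q(X)}$ we retain only which symbols are $\bot$;
\item[(V3)] the record of $X$, if $X$ is unmarked and ready.
\end{itemize}
We call $X$ \emph{clean} if no crowded $k$-block lies within $(k+1)$-distance $30$ of it.

\begin{lemma}\label{view}
{\rm(a)} Each item in the view of $X$ is a function of the seeds of $X$ and of its parents, and of items of smaller height among the following:
\begin{itemize}
\item[\rm1.] the records of the cells of its colony, and part {\rm(V2)} of the views of its parents;
\item[\rm2.] if $X$ is marked, the symbols sent to $X$ by unmarked parents;
\item[\rm3.] if $X$ is a port, the symbol sent to $X$ by an unmarked ready matched western parent.
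\end{itemize}
Here a symbol is placed just above the record of its sender. The function depends on $T$ only through the crowded $k$-blocks within $(k+1)$-distance $40$ of $X$.

{\rm(b)} Let $X$ be clean. Then {\rm(V2)} needs only the seeds of $X$ and the records in its body. {\rm(V3)} needs only the records of the cells $y\rightsquigarrow X$. The symbol sent to the port is $\bot$ unless $X$ is a port, and then it needs only these records and item {\rm3}.
\end{lemma}

\begin{proof}
(a) Let $X$ be marked. All its coins are seeds. For an unmarked parent $X'$, the gadget $O_{q(X')}$ is silent if $X'$ is not ready. Otherwise its share for $X$ is the symbol sent to $X$ plus the other shares, which are seeds. The cable wires carrying this share are not hit, so it is needed only in the core of $X$, which lies above $X'$. We can therefore compute the required symbols by following the circuit.

Let $X$ be unmarked. Let $I$ consist of $q=q(X)$ and of the indices $q(X')$ of the unmarked parents. No gadget with a subscript in $I$ is hit. Go through the gadgets in order. By Lemma~\ref{agree}(c) and (R3), we can tell which processors send in a gadget with a subscript in $I$, and we can find the indicators, without knowing any share. We compute in full the sources, the label and control committees, all relays except $R_{q(X')}$ of $X'$, and all coins that have not been replaced. This gives (V3), and it gives $S_i$ for $i\notin I$.

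If $X$ is not ready, then the non-hit processors of the remaining gadgets are silent and the hit ones can be computed. So let $X$ be ready. For a gadget $S_i$, $T_{i,j}$, $O_j$ or $E_i$ that is not hit, we can tell who sends from the corresponding information about its inputs. A hit gadget can be computed in full once the ideal values of its inputs are known. For $S_i$ and $E_i$ with $i\notin I$ they are known. For $O_j$ with $j\neq q$ the input is a seed, which also gives (V2). For $T_{i,j}$ with $i,j\notin I$ we know $T_{i-1,j}$, $S_i$ and $P_{i,jj'}$ for $j'\neq q$, and \eqref{table} gives $P_{i,jq}$ from the seed $T_{i,j}$.

It remains to treat the decoder. All $E_i$ vanish unless $X$ is a port that hears its western parent $X'$. In that case all $E_i$ are known, except for $E_{q(X')}$ when $X'$ is unmarked, and this one is determined by item 3. The statement about heights follows from the spacing of the gadgets.

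(b) Now $X$ and its parents are unmarked, and nothing is hit in their colonies. By (R3) and Lemma~\ref{agree}(c), the records in a body determine which of its processors send, apart from the decoder. This gives (V2). A parent that is not ready and matched is not heard. For the other parents, (R3) shows that hearing is determined by the records in the two bodies and in the cable. Finally, a decoder that gets its inputs evaluates $D_a$ at the symbol received from the west.
\end{proof}

At level $0$, the label and the code of a marked cell, and the spins of its frame, are functions of the symbols sent by its parents and of \emph{local randomness}. By this we mean the sampled spins, the fault codes, the coins of marked cells and the variables used for resampling.

\begin{lemma}\label{seeds}
Given $T$ and the local randomness, the seeds are independent fair bits.
\end{lemma}

\begin{proof}
There are as many seeds as there are dummy coins and coins of unmarked ready $0$-cells together. So it suffices to show that the seeds determine the coins. By Lemma~\ref{view}(a) and induction on the height, they determine all records at all levels.

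Now descend through the levels, and within a level treat parents before children. In an unmarked ready colony, the records and the coins already found determine all relays and all coin gadgets that have not been replaced. From $c_X$ we get $c_q$, hence all $S_i$, and then \eqref{table} gives the $P_{i,jq}$. By Lemma~\ref{agree}(c), the cuts, the ideal value and the differences determine the input bits of each replaced coin.
\end{proof}

\subsection{Factorization}

The \emph{halo} of a $k$-block $b$ is $\{x\colon|x-b|_{k+1}\leq100\}$. Let $\pi(b)$ be the set of sites of the ports reached by $k$-cells or $(k+1)$-cells in this halo. By Lemma~\ref{geom}, $|\pi(b)|\leq C$. We draw an arrow $b\to b'$ if
\begin{itemize}
\item[(A1)] $b$ lies in the halo of $b'$ and its level exceeds that of $b'$ by at most one, or
\item[(A2)] $\pi(b)$ meets the halo of $b'$.
\end{itemize}
The arrows depend on $\eta$ but not on $T$. Each block has at most $C$ arrows to the blocks of any given level.

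\begin{proposition}\label{screen}
Partition the crowded blocks of $T$ into $\cC_1$ and $\cC_2$, with no arrow from $\cC_2$ to $\cC_1$. Let $T_i$ be the set of tokens of $T$ with footprint in $\cC_i$. Then $W(T)\leq W(T_1)$. If there is no arrow from $\cC_1$ to $\cC_2$ either, then $W(T)=W(T_1)W(T_2)$.
\end{proposition}

\begin{proof}
By (A1), $T=T_1\cup T_2$. By (A1) and induction on the level, the crowded blocks of $T_1$ are exactly $\cC_1$. We evaluate the probes of $T_1$ by applying Lemma~\ref{view} repeatedly, using part (b) for clean cells. The procedure terminates because heights decrease.

Call a $(k+1)$-cell $X$ \emph{tied} if some $k$-block $b\in\cC_1$ satisfies $|X-b|_{k+1}\leq30$. The first views needed are those of tied $1$-cells. We claim that every cell whose view is needed is clean or tied.

Start from a tied $X$, with $b$ as above. Follow a chain of requests through clean cells until it meets a cell $Y$ that is not clean. Let $k'+1$ be the level of $Y$, and let $b'$ be a crowded $k'$-block with $|Y-b'|_{k'+1}\leq30$. There are three cases, according to the first request.
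\begin{enumerate}
\item A record, or the view of a parent. All further requests go down in level. So $k'\leq k$ and $|Y-X|_{k+1}\leq5$, and $b'\to b$ by (A1).
\item A symbol sent to the marked cell $X$. The block of $X$ is crowded and has an arrow to $b$. So it belongs to $\cC_1$, and it ties the $(k+2)$-cell whose view contains this symbol.
\item A symbol sent to the port $X$, with site $x$. Further requests climb through ports with site $x$ and descend along $\rightsquigarrow$. So either $Y$ reaches a port with site $x$, or $Y=(k'+1,x)$ and $(k',x)$ is a port. In both cases $x\in\pi(b')$, and $b'\to b$ by (A2).
\end{enumerate}
In cases 1 and 3 it follows that $b'\in\cC_1$. This proves the claim.

By (A1), all crowded $k$-blocks within $(k+1)$-distance $40$ of a tied $(k+1)$-cell belong to $\cC_1$. A cell that is clean for $T$ is clean for $T_1$. Hence the probes of $T_1$ are given by the same function in the runs for $T$ and for $T_1$. Its arguments are the local randomness near the $0$-blocks of $\cC_1$, and the seeds of the tied cells and their parents. Lemma~\ref{seeds} and $g'\leq1$ give $W(T)\leq W(T_1)$.

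If there are no arrows in either direction, then the same applies to $T_2$. By (A1) the two functions have disjoint sets of arguments, so they are independent.
\end{proof}

\section{Proof of Theorems~\ref{main}--\ref{stable}}\label{S5}

Let $\Lambda_M$ be the set of sites in the $M$-block at the origin. These parallelograms form a van Hove sequence. Let $\mathcal S(T)$ be the set of crowded $0$-blocks.

\subsection{A Peierls estimate}

\begin{lemma}\label{dom}
For every finite set $\mathcal A$ of $0$-blocks, $\mathbb P_\theta(\mathcal A\subseteq\mathcal S(T))\leq(C\varepsilon)^{|\mathcal A|}$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal A\subseteq\mathcal S(T)$. Let $\cC_2$ be the set of crowded blocks to which a path of arrows through crowded blocks leads from $\mathcal A$. Let $n_k$ be the number of its $k$-blocks. By (A1), with each $(k+1)$-block it contains more than $3000$ $k$-blocks within $(k+1)$-distance $10$. Each $k$-block is counted at most $21^2$ times. Hence $n_k\leq2^{-k}n_0$.

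Describe $\cC_2$ by a depth-first search from $\mathcal A$. A step to a new $k$-block takes at most $C(1+k)$ bits, and $\sum_k(1+k)n_k\leq4n_0$. So there are at most $C^{n_0}$ possibilities for $\cC_2$ with given $n_0$. By \eqref{small}, the token sets $T_2$ whose footprints cover exactly $n_0$ given blocks have total weight at most $(e\varepsilon)^{n_0}$. By Proposition~\ref{screen}, deleting $T_2$ does not decrease $W$. The probability is therefore at most $\sum_{n_0\geq|\mathcal A|}(Ce\varepsilon)^{n_0}$.
\end{proof}

Let $\varepsilon'$ be twice the constant $C\varepsilon$ in Lemma~\ref{dom}. An event concerning a set $\mathcal S$ of crowded $0$-blocks has \emph{weight at most $p$} if there is a family of finite sets $\mathcal A$, its \emph{witnesses}, such that $\sum_{\mathcal A}\varepsilon'^{|\mathcal A|}\leq p$ and the event implies that $\mathcal S$ contains a witness. These bounds add under unions. They multiply under intersections if the witnesses lie in disjoint regions.

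Among $3000$ $k$-blocks, two have $k$-distance greater than $22$. It follows by induction that the event that a given $k$-block is crowded has witnesses within $k$-distance $11$ of the block, and weight at most
\begin{equation}\label{qk}
(C\varepsilon)^{2^k}.
\end{equation}

\subsection{Absence of percolation at typical sites}

Join two crowded blocks by an edge if there is an arrow between them in either direction. The \emph{cluster} of a site $x$ is the connected component of its $0$-block.

\begin{lemma}\label{perc}
Let $\varepsilon$ be small enough. For every $\gamma>0$ there is an $r'$ such that the following holds for all $M$ and $\eta$. For all but a fraction $\gamma$ of the sites $x\in\Lambda_M$, the event that the cluster of $x$ extends beyond $0$-distance $r'$ from $x$ has weight at most $\gamma$.
\end{lemma}

\begin{proof}
The \emph{rank} of an edge is the maximum of the levels of its endpoints and, in case (A2), of the level of a port responsible for it, which we fix once and for all. Put $R=10^4N$. An edge of rank $k$ has $k$-length at most $R/10$. Within $k$-distance $R/10$ of its endpoints there is a crowded $k$-block or a \emph{lit} $k$-port, that is, a $k$-port in the halo of a crowded block of lower level. By \eqref{qk}, the event that a given port is lit has weight at most $C\varepsilon$.

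\step{A}{Paths of bounded rank.}
Let $\mathcal G_k(y)$ be the event that a path with edges of rank at most $k$ leads from within $k$-distance $R$ of $y$ to beyond $k$-distance $2R$. We claim that it has weight at most $g_k\leq C\varepsilon$, with witnesses within $k$-distance $4R$ of $y$.

Consider $\mathcal G_{k+1}(y)$, and stop the path at its first exit. If it uses an edge of rank $k+1$, then there is a crowded $(k+1)$-block or a lit $(k+1)$-port within $(k+1)$-distance $3R$ of $y$. By Lemma~\ref{geom}(a) this has weight at most $C\varepsilon$. Otherwise $\mathcal G_k(y_1)$ and $\mathcal G_k(y_2)$ occur, where $y_1$ and $y_2$ are the $k$-blocks containing the two ends. These have $k$-distance at least $NR-2>8R$, and there are at most $C$ choices for them. Thus we can take $g_{k+1}=Cg_k^2+C\varepsilon$ and $g_0=C\varepsilon$. The claim follows for small $\varepsilon$.

\step{B}{Typical sites.}
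Every ready $k$-cell lies within $k$-distance $2$ of $\Lambda_M$. An antenna of level $M+1$ does not fit there, so all ports have level at most $M$.

Let $c$ be a large integer, depending on $N$. For $j>i+c$, let $\mathcal D_{i,j}$ be the set of sites within $i$-distance $30R$ of a $j$-port or of an $i$-cell that reaches one. Call the level $i$ \emph{free} for $x$ if $x$ lies in no $\mathcal D_{i,j}$. By Lemma~\ref{geom}(a), the part of $\mathcal D_{i,j}$ in a $j$-block is covered by $i$-blocks of relative total volume at most $C\rho^{j-i}$. We choose $c$ so that this is at most $4^{-(j-i)}$.

Suppose that no level in $[i_0,i_0+\Delta)$ is free for $x$. Then there is a sequence $i_0<i_1<\dots<i_s\leq M$, with $i_s\geq i_0+\Delta$, such that $x\in\mathcal D_{i_0,i_1}\cap\dots\cap\mathcal D_{i_{s-1},i_s}$. Applying the covering from the top down, we see that this intersection contains at most a fraction $9\cdot4^{-(i_s-i_0)}$ of $\Lambda_M$. There are at most $2^{i_s-i_0}$ sequences with given ends. So these $x$ form a fraction at most $C2^{-\Delta}$.

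Let $\Delta$ be large and even, and let $L=\Delta^2$. Call $x$ \emph{typical} if
\begin{itemize}
\item[(T1)] each of the $\Delta/2$ intervals $[L+2s\Delta,L+(2s+1)\Delta)$, $0\leq s<\Delta/2$, contains a level that is free for $x$;
\item[(T2)] for $L\leq j\leq3L$ there is no $j$-port within $(j-\Delta/2)$-distance $1$ of $x$.
\end{itemize}
The other sites form a fraction at most $C\Delta2^{-\Delta}+CLN^{-\Delta}$, which tends to $0$ as $\Delta\to\infty$.

\step{C}{Disjoint annuli.}
Let $x$ be typical. Let $\mathcal B$ be the event that for some $k\geq L/2$ there is a crowded $k$-block within $\max(k,3L)$-distance $30R$ of $x$. By \eqref{qk} its weight tends to $0$ as $\Delta\to\infty$.

Suppose that $\mathcal B$ fails. Let $i\in[L,2L]$ be free, and suppose that the cluster extends beyond $i$-distance $20R$. Follow a path from $x$ up to its first exit from this ball. Consider an edge that leaves a vertex of level less than $L/2$ in the ball. Since $i$ is free, the port responsible for this edge, if any, has level at most $i+c$. Since $\mathcal B$ fails, the other endpoint again has level less than $L/2$. By induction, all vertices of the path have level less than $L/2$ and all ranks are at most $i+c$. So one of the following occurs:
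\begin{itemize}
\item $\mathcal G_i(y)$, for some $i$-block $y$ with $9R\leq|y-x|_i\leq12R$;
\item for some $j\in(i,i+c]$, a $j$-port within $j$-distance $30R$ of $x$ is lit by a block of level less than $L/2$.
\end{itemize}
The union of these events has weight at most $C\varepsilon\leq\frac12$. By (T2), its witnesses lie in
\[
\{z\colon|z-x|_{i-\Delta/2}\geq\tfrac12,\ |z-x|_{i+c}\leq31R\}.
\]
For large $\Delta$ these regions are disjoint for the $\Delta/2$ levels provided by (T1). Hence, apart from $\mathcal B$, the event that the cluster extends beyond $2L$-distance $20R$ has weight at most $2^{-\Delta/2}$. Let $\Delta\to\infty$.
\end{proof}

\subsection{No bifurcation}

We verify \eqref{crit}. Write $\langle\cdot\rangle_\theta$ for the average tilted by $\exp(\theta\sum_x\varphi_x)$. Fix $x$, and let $o$ be an additional probe with $g'=(1+\varphi_x)/2$. Then
\[
\tfrac12\big(1+\langle\varphi_x\rangle_\theta\big)=\mathbb E_\theta\big[W(T\cup\{o\})/W(T)\big].
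\]
Let $T$ and $T'$ be independent, with laws $\mathbb P_\theta$ and $\mathbb P_0$. Let $\cC$ be the cluster of $x$ for $T\cup T'\cup\{o\}$. By Proposition~\ref{screen}, $W$ factorizes into the tokens inside and outside $\cC$, for every subset of this union. In particular the ratio above depends only on the tokens of $T$ in $\cC$.

On the event that $\cC$ contains no probe coming from the tilt, exchange the tokens of $T$ and $T'$ in $\cC$. This preserves $\cC$ and the probability of the pair, and it interchanges the two ratios. The ratios lie in $[\frac12,1]$, so
\[
|\langle\varphi_x\rangle_\theta-\langle\varphi_x\rangle_0|\leq(\mathbb P_\theta\times\mathbb P_0)(\cC\text{ contains a probe coming from the tilt}).
\]
A given such probe has probability $O(|\theta|)$, because deleting it does not decrease $W$. By Lemma~\ref{dom}, a set $\mathcal A$ is contained in $\mathcal S(T\cup T'\cup\{o\})$ with probability at most $\varepsilon'^{|\mathcal A|-|o|}$. Lemma~\ref{perc} now gives
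\[
\frac1{|\Lambda_M|}\sum_x|\langle\varphi_x\rangle_\theta-\langle\varphi_x\rangle_0|\leq C_r\gamma+C_{r,\gamma}|\theta|,
\]
uniformly in $M$, $\eta$ and the $r$-family. Since $\gamma$ is arbitrary, integration over $\theta$ gives \eqref{crit}. Part (i) follows from Proposition~\ref{red}.

\subsection{Non-Gibbsianness}

\step{A}{Two periodic configurations.}
A labelling of $G_{i+1}\Z^2$ induces a labelling of $G_i\Z^2$ as follows. All cells get their correct addresses, all sources spell the label of their colony, and all other bits are $0$. Fix $k\geq1$ and $\beta\in\{0,1\}$. Give every cell of $G_k\Z^2$ the label $(0,\beta)$, and descend to level $0$. Let $\eta^\beta$ have present frames with these labels at the sites of $G_0\Z^2$, and $+$ spins at all remaining places.

The two labellings of level $k-1$ differ only in the cores. Hence $\eta^0$ and $\eta^1$ agree within $(k-1)$-distance $1$ of $G_k\Z^2$. Let $J$ be the set of $x\in G_k\Z^2$ at $k$-distance at least $10$ from the complement of $\Lambda=\Lambda_M$. Then $|J|/|\Lambda|$ has a positive limit as $M\to\infty$.

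\step{B}{The bit $\beta$ is displayed.}
Let $\eta$ agree with $\eta^\beta$ except at display spins, and let $x\in J$. By Lemma~\ref{agree}(b), (R2) and induction on $i<k$, every unmarked cell of $G_i\Z^2$ near $x$ hears its unmarked parents. By Lemma~\ref{dom} and \eqref{qk}, with probability at least $0.99$ all the cells $(1,x),\dots,(k,x)$ are clean. In that case the decoder of $(k,x)$ sends $1$ if and only if $\beta=1$. The cells $(i,x)$ with $i<k$ have label $(0,0)$ and pass this bit down. So $d_x=\beta$.

\step{C}{The cost of a flip.}
One spin flip destroys at most one present frame and creates at most one. It therefore changes $w_\Lambda$ by at most a factor $C_\delta$ that does not depend on $\ell$. Consequently $\langle1_{\{\sigma_z\neq\eta_z\}}\rangle^\eta\leq C_\delta t$ for every $z$. By \eqref{times}, the frame at $x$ is present with probability $1-o(1)$ as $\ell\to\infty$.

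Let $y$ be the site of the display spin of $x$, and suppose that $\eta_y=+1$. With a superscript $y$ denoting a flip at $y$,
\[
\frac{Z_\Lambda(\eta^y)}{Z_\Lambda(\eta)}=\Big\langle\frac{w_\Lambda(\sigma^y)}{w_\Lambda(\sigma)}\Big\rangle^\eta .
\]
If the frame is present and $V=0$, then the integrand is $(1-\delta d_x\sigma_y)/(1+\delta d_x\sigma_y)$. It is within $3\delta$ of $1$, and by Step B it equals $(1-\delta\beta)/(1+\delta\beta)$ with probability at least $0.98$. Hence, for large $\ell$ and small $V$, and uniformly in $k$,
\begin{equation}\label{cost}
\Big|\frac{Z_\Lambda(\eta^y)}{Z_\Lambda(\eta)}-(1-2\delta\beta)\Big|\leq\frac\delta4 .
\end{equation}

\step{D}{Conclusion.}
Let $\tilde\eta^\beta$ be obtained from $\eta^\beta$ by flipping the display spins of all $x\in J$. Doing this one spin at a time and using \eqref{cost}, we get
\begin{equation}\label{gap}
\log\frac{Z_\Lambda(\tilde\eta^0)}{Z_\Lambda(\eta^0)}-\log\frac{Z_\Lambda(\tilde\eta^1)}{Z_\Lambda(\eta^1)}\geq\delta|J|.
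\end{equation}
Since $\mu$ is Gibbs, $\mu_t(\eta_\Lambda)$ is proportional to $Z_\Lambda(\eta)$ up to a factor $e^{O(|\partial\Lambda|)}$. So \eqref{gap} also holds for the cylinder probabilities of $\mu_t$, up to an error $o(|\Lambda|)$.

Suppose that $\mu_t$ is Gibbs. By continuity, positivity and translation invariance there is an $r$ with the following property: if two configurations agree on the ball of radius $r$ around $y$, and this ball lies in $\Lambda$, then their values of $\log[\mu_t(\eta^y_\Lambda)/\mu_t(\eta_\Lambda)]$ differ by at most $\delta/2$. By Step A, for large $k$ this applies to each of the $|J|$ flips. So the left-hand side of \eqref{gap} is at most $\delta|J|/2+o(|\Lambda|)$, which is a contradiction as $M\to\infty$.

This proves (ii). Taking $t_0=\ell^{-2.9}$ with $\ell^{0.3}\geq K$, we obtain Theorem~\ref{stable} and the case $d=2$ of Theorem~\ref{main}.

\subsection{Higher dimensions}\label{S5.5}

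For $d\geq3$, use \eqref{U} in each plane parallel to the first two axes, and use the volumes $\Lambda_M\times[1,M]^{d-2}$. The planes are independent under $\langle\cdot\rangle^\eta$. Part (ii) follows as before, with the same configuration in all planes.

For (i), reveal the planes one at a time. Given the earlier planes, each martingale increment of $\sum_x\varphi_x$ is a centered sum over a planar $r$-family, multiplied by $(2r+1)^{d-2}$. Applying the planar bound \eqref{crit} to each increment gives \eqref{crit} in dimension $d$. \qed

\end{document}
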